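\documentclass[12pt]{amsart}
\usepackage{amssymb,latexsym}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\ex}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\ep}{\varepsilon}
\newcommand{\F}{\mathcal{F}_3(Q)}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\av}{Av}

\begin{document}

\title[Large cubic character sums]{A short proof of the Lamzouri--Nath theorem on large cubic character sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M(\chi)=q^{-1/2}\max_{t\le q}|\sum_{n\le t}\chi(n)|$, where $\chi$ is a primitive character modulo $q$. Lamzouri and Nath estimated the proportion of cubic characters of conductor at most $Q$ with $M(\chi)>V$, in a range of $V$ that is essentially optimal under the Generalized Riemann Hypothesis. We give a short proof of their theorem in the same range. Besides the orthogonality relation for the family, it uses only textbook tools: P\'olya's Fourier expansion, the Siegel--Walfisz theorem, the large sieve, and Vinogradov's bound for bilinear forms.
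\end{abstract}

\maketitle

\section{Introduction}

\subsection{The size of long character sums}
Given a primitive Dirichlet character $\chi$ of conductor $q>1$, put
\[
M(\chi):=\frac1{\sqrt q}\max_{t\le q}\Big|\sum_{n\le t}\chi(n)\Big|.
\]
P\'olya and Vinogradov proved that $M(\chi)\ll\log q$. On the Generalized Riemann Hypothesis (GRH), Montgomery and Vaughan \cite{MV77} lowered this to $\log\log q$, an order which Paley \cite{Pa32} had shown to be attained by quadratic characters. Granville and Soundararajan \cite{GrSo07} discovered that characters of a fixed odd order have smaller sums. By the work of Goldmakher \cite{Gol} and of Goldmakher and Lamzouri \cite{GoLa12}, the exponent governing the cubic case is
\[
\beta:=\frac{3\sqrt3}{2\pi}=0.8269\ldots.
\]
Lamzouri and Mangerel \cite{LaMa22} then showed on GRH that the maximal order of $M(\chi)$ for cubic $\chi$ is $(\log_2q)^{\beta}(\log_3q)^{-1/4+o(1)}$, where $\log_k$ is the $k$-fold iterated logarithm. Mangerel \cite{Ma25} has since found the exact order, again on GRH.

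\subsection{Large values of $M(\chi)$ in families}
Among the characters to a large prime modulus, the proportion with $M(\chi)>V$ decays doubly exponentially in $V$, as Bober, Goldmakher, Granville and Koukoulopoulos \cite{BGGK18} showed. Lamzouri \cite{La22} proved the same for quadratic characters. Let $\F$ be the set of primitive cubic characters whose conductor is at most $Q$ and coprime to $3$. Lamzouri and Nath \cite[Theorem 1.1]{LN} found a faster decay in this family.

\begin{thm}[Lamzouri--Nath]\label{Thm:Main}
Fix $\ep>0$. There is a constant $C_0$ such that, for large $Q$ and
\[
C_0\le V\le(\log_2Q)^{\beta}(\log_3Q)^{-1/4-\ep},
\]
we have
\[
\frac{\#\{\chi\in\F: M(\chi)>V\}}{\#\F}=\exp\left(-\exp\left(V^{1/\beta}(\log V)^{1/(4\beta)+o(1)}\right)\right).
\]
Here $o(1)$ tends to zero as $V\to\infty$, uniformly in $Q$.
\end{thm}

Our purpose is to give a simpler proof of this theorem. The argument in \cite{LN} has three parts. The smooth integers in P\'olya's Fourier expansion are handled by quoting the major arc and distance estimates of \cite{LaMa22}, which involve a logarithmic Hal\'asz theorem, and Goldmakher's form \cite{Gol} of the exponential sum bound of \cite{MV77}. The other integers are divided into several ranges and controlled through moments of random multiplicative functions. Finally, the lower bound comes from high moments of twisted $L$-values, computed by adapting the work of Darbar, David, Lal\'in and Lumley \cite{DDLL}. We use none of these results. Our inputs are the classical estimates listed in Section \ref{Sec:Classical} and the orthogonality relation for $\F$, whose short proof we recall.

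\begin{rem}
Dong and Wang \cite[Corollary 1]{DW} have recently extended Theorem \ref{Thm:Main} to every fixed odd order and to a slightly longer range. They obtain this at the end of a much finer analysis, which keeps track of leading constants, and which again draws on a logarithmic Hal\'asz theorem and on \cite{Gol}. We do not recover their results, nor the structure theorem in \cite{LN}.
\end{rem}

\subsection{Main ideas of the proof}
There is one simplification for each of the three parts.

For the smooth integers, we bound the Fourier series at a fraction $a/b$ by its \emph{mean square over all reduced numerators}, before expanding in characters. The tools are the identity $\log=1*\Lambda$ and Plancherel's formula, as in the usual proofs of Hal\'asz's theorem (see \cite{MV01, GHS19}). In the mean square, the characters modulo $b$ carry total weight $b^{o(1)}$, and their Euler products are all evaluated at the same point. It is therefore enough to know that no two of these products are simultaneously large. This is the most basic case of the repulsion found in \cite{GrSo07}; a similar use of it, together with Parseval's identity, is made in \cite[Proposition 7]{DW}. For the one remaining character we discard the twist $p^{-it}$ when $p\le e^{1/|t|}$ and treat larger primes trivially, a device taken from \cite[Lemma 5]{DW}. A related second moment over characters appears in work of Gou \cite{Gou}.

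For the other integers we follow \cite{BGGK18, La22, LN} in factoring out the smooth part, discretizing and taking moments, and we follow \cite{LN} in using the classical large sieve for long sums. The point is that Theorem \ref{Thm:Main} does not change if the smoothness parameter $y$ is replaced by a fixed power of $y$. Hence moments of order about $y^{1/100}$ suffice, and for these the trivial bound on the divisor function is good enough.

The same freedom gives the lower bound. We prescribe $\chi(p)$ for $p\le y^{1/200}$, with the extremal values used in \cite{GoLa12, LaMa22}. This event is far more likely than a large contribution from the non-smooth integers, so no information about the values $L(1,\chi\psi)$ is needed.

\subsection{Notation}
We write $e(x)=e^{2\pi ix}$, and $p$ is always a prime. The largest and smallest prime factors of $n$ are $P^+(n)$ and $P^-(n)$, with $P^+(1)=1$, and $\Omega(n)$ counts prime factors with multiplicity. The condition $d\mid b^\infty$ means that every prime factor of $d$ divides $b$. The symbols $\pr$ and $\ex$ refer to a uniformly random $\chi\in\F$, while $\av_c$ is the average over the reduced residues $c$ modulo $b$. Implied constants, and the meaning of ``large'', may depend on $\ep$ wherever this parameter is present.

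\section{The components of the proof of Theorem \ref{Thm:Main}}

For a completely multiplicative function $f$ with $|f|\le1$, define
\[
M_y(f):=\frac1\pi\max_{\alpha\in\mathbb R}\bigg|\sum_{P^+(n)\le y}\frac{f(n)\sin(2\pi n\alpha)}{n}\bigg|.
\]
The series converges absolutely. The upper bound rests on two statements. The first is deterministic, and corresponds to \cite[Theorem 2.1]{LN}.

\begin{thm}\label{Thm:Smooth}
Fix $\ep>0$ and let $y$ be large. If $f$ is completely multiplicative and $f(p)^3\in\{0,1\}$ for all $p$, then
\[
M_y(f)\ll(\log y)^\beta(\log_2y)^{-1/4+\ep}.
\]
\end{thm}

The second is a weak substitute for \cite[Theorem 2.2]{LN}.

\begin{thm}\label{Thm:Tail}
There is an absolute constant $C_1$ such that, if $y$ is large and $y\le\log Q$, then
\[
\pr\big(|M(\chi)-M_y(\chi)|>C_1\big)\ll\exp(-y^{1/100}).
\]
\end{thm}

\begin{proof}[Proof of the upper bound in Theorem \ref{Thm:Main}, given Theorems \ref{Thm:Smooth} and \ref{Thm:Tail}]
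Fix $0<\eta\le\ep$, let $V$ be large in terms of $\eta$, and put
\[
y_\pm:=\exp\big(V^{1/\beta}(\log V)^{1/(4\beta)\pm\eta}\big).
\]
In our range $\log V\le\log_3Q$, so $\log y_+\le(\log_2Q)(\log_3Q)^{\eta-\ep/\beta}$. Thus $y_-\le y_+\le\log Q$. Also $\log_2y_\pm\asymp\log V$, and so
\begin{equation}\label{Eq:ypm}
(\log y_\pm)^\beta(\log_2y_\pm)^{-1/4}\asymp V(\log V)^{\pm\beta\eta}.
\end{equation}
As $\beta>1/2$, Theorem \ref{Thm:Smooth} with $\eta/2$ in place of $\ep$ gives $M_{y_-}(\chi)\le V/2$ for every $\chi\in\F$. Hence $\pr(M(\chi)>V)\ll\exp(-y_-^{1/100})$ by Theorem \ref{Thm:Tail}, and therefore
\[
\pr(M(\chi)>V)\le\exp\left(-\exp\left(V^{1/\beta}(\log V)^{1/(4\beta)-2\eta}\right)\right).
\]
Since $\eta$ may be arbitrarily small, the upper bound follows.
\end{proof}

For the lower bound we show that Theorem \ref{Thm:Smooth} is nearly attained by many characters.

\begin{thm}\label{Thm:Lower}
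Fix $\ep>0$. If $y$ is large and $y\le\log Q$, then
\[
\pr\big(M_y(\chi)\ge(\log y)^\beta(\log_2y)^{-1/4-\ep}\big)\ge\exp(-y^{1/200}).
\]
\end{thm}

\begin{proof}[Proof of the lower bound in Theorem \ref{Thm:Main}, given Theorems \ref{Thm:Tail} and \ref{Thm:Lower}]
Keep the notation above. By \eqref{Eq:ypm} and Theorem \ref{Thm:Lower} with $\eta/2$ in place of $\ep$, we have $M_{y_+}(\chi)\ge2V$ with probability at least $\exp(-y_+^{1/200})$. Theorem \ref{Thm:Tail} now gives
\[
\pr(M(\chi)>V)\ge\exp(-y_+^{1/200})-O\big(\exp(-y_+^{1/100})\big)\ge\exp(-y_+),
\]
and again $\eta$ may be arbitrarily small.
\end{proof}

\subsection{Plan of the paper}
Section \ref{Sec:Prelim} contains the preliminaries. Theorems \ref{Thm:Smooth}, \ref{Thm:Tail} and \ref{Thm:Lower} are proved in Sections \ref{Sec:Smooth}, \ref{Sec:Tail} and \ref{Sec:Lower}, which are independent of one another.

\section{Preliminary results}\label{Sec:Prelim}

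\subsection{Classical estimates}\label{Sec:Classical}
We use the estimates of Chebyshev and Mertens freely, along with the following four results.

\emph{P\'olya's expansion} \cite[(9.19)]{MV07}. If $\chi$ is an even primitive character modulo $q>1$, with Gauss sum $\tau(\chi)$, then $|\tau(\chi)|=\sqrt q$, and for $Z\ge1$
\begin{equation}\label{Eq:Polya}
\sum_{n\le\alpha q}\chi(n)=\frac{\tau(\chi)}{\pi}\sum_{n\le Z}\frac{\overline\chi(n)\sin(2\pi n\alpha)}{n}+O\Big(1+\frac{q\log q}{Z}\Big).
\end{equation}

\emph{The Siegel--Walfisz theorem} \cite[\S11.3]{MV07}. For fixed $A$, if $b\le(\log x)^A$ and $(b,c)=1$, then
\begin{equation}\label{Eq:SW}
\sum_{\substack{p\le x\\ p\equiv c\bmod b}}\log p=\frac{x}{\varphi(b)}\Big(1+O_A\Big(\frac1{\log x}\Big)\Big).
\end{equation}

\emph{The large sieve} \cite[Theorem 7.13]{IK}. For any complex numbers $a_n$,
\begin{equation}\label{Eq:LS}
\sum_{q\le Q}\ \sum_{\substack{\chi\bmod q\\ \text{primitive}}}\Big|\sum_{n\le N}a_n\chi(n)\Big|^2\ll(Q^2+N)\sum_{n\le N}|a_n|^2.
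\end{equation}

\emph{Vinogradov's bilinear estimate} \cite[Lemma 13.8]{IK}. Suppose that $\alpha$ lies within $1/r^2$ of a reduced fraction with denominator $r\le x$. If $|a_m|,|b_n|\le1$, $x\ge2$ and $R\ge1$, then
\begin{equation}\label{Eq:Bilinear}
\sum_{\substack{mn\le x\\ m,n>R}}a_mb_ne(mn\alpha)\ll x\Big(\frac1R+\frac1r+\frac rx\Big)^{1/2}(\log x)^2.
\end{equation}

We also note that, for large $L=\log y$, Rankin's trick gives
\begin{equation}\label{Eq:Rankin}
\sum_{\substack{n>\exp(L\log L)\\ P^+(n)\le y}}\frac1n\le\frac1L\prod_{p\le y}\big(1-p^{-1+1/L}\big)^{-1}\ll1.
\end{equation}

\subsection{Sums over primes}

\begin{lem}\label{Lem:Mertens}
Fix $\ep>0$. For any $g:(\mathbb Z/b\mathbb Z)^\times\to[0,2]$ and $\ell\ge1$,
\[
\bigg|\sum_{p\le e^\ell,\ p\nmid b}\frac{g(p)}p-\big(\av_cg(c)\big)\log\ell\bigg|\le\ep\log b+O(1).
\]
\end{lem}

\begin{proof}
Put $v=\min(\ell,b^{\ep/2})$. By \eqref{Eq:SW} and partial summation, the primes in $(e^v,e^\ell]$ contribute $(\av_cg(c))\log(\ell/v)+O(1)$. The contribution of the smaller primes and the number $(\av_cg(c))\log v$ both lie between $0$ and $2\log v+O(1)$.
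\end{proof}

The constant $\beta$ enters through the function
\[
h(w):=\max_{\zeta^3=1}\re(\zeta w),
\]
which satisfies $0\le h(w)\le|w|$. The next computation goes back to \cite[proof of Lemma 3.2]{GrSo07}.

\begin{lem}\label{Lem:Beta}
Let $\psi$ be an odd character modulo $b$ of order $k$, and put $\beta_\psi:=\av_ch(\psi(c))$. Then
\[
\beta_\psi\ge\frac34\qquad\text{and}\qquad\frac1{4k^2}\le\beta-\beta_\psi\le\frac5{k^2}.
\]
\end{lem}

\begin{proof}
As $k$ is even, we may write $\operatorname{lcm}(k,3)=6J$. Put $\theta=\pi/(6J)$. Since $h$ is invariant under multiplication by cube roots of unity, $\beta_\psi$ is its mean over the $6J$-th roots of unity, and
\[
\beta_\psi=\frac1{2J}\sum_{-J<j\le J}\cos(2j\theta)=\frac{\sin(\pi/3)\cot\theta}{2J}=\beta\,\theta\cot\theta.
\]
On $(0,\pi/6]$ this decreases to $3/4$, and $\theta^2/3\le1-\theta\cot\theta\le\theta^2/2$. It remains to note that $\pi/(3k)\le\theta\le\pi/k$.
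\end{proof}

\subsection{Orthogonality for cubic characters}
The members of $\F$ are products of cubic characters to distinct prime moduli $p\equiv1\pmod3$, and each such prime carries two cubic characters. It is classical that $\#\F\asymp Q$; see \cite[Proposition 2.1]{DDLL}. We need only the following weak form of \cite[Lemma 3.5]{DDLL}, and we recall the standard argument.

\begin{lem}\label{Lem:Orth}
If the positive integer $n$ is not a cube, then $\ex\,\chi(n)\ll nQ^{-1/3}$.
\end{lem}

\begin{proof}
By cubic reciprocity, $\xi(\mathfrak a)=(\frac{n}{\mathfrak a})_3$ is a non-principal ray class character of $\mathbb Z[e(1/3)]$ modulo $9n$. It is thus a periodic function of mean zero on this lattice, and tiling a disc by periods shows that its sum over the ideals of norm at most $x$ is $O(n\sqrt x)$. If $p=\mathfrak p\overline{\mathfrak p}$ splits, the two cubic characters modulo $p$ take the values $\xi(\mathfrak p)$ and $\xi(\overline{\mathfrak p})$ at $n$. So $1+\sum_{\chi\in\F}\chi(n)$ is the sum of the coefficients up to $Q$ of
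\[
\prod_{p\equiv1\bmod3}\Big(1+\frac{\xi(\mathfrak p)+\xi(\overline{\mathfrak p})}{p^s}\Big)=:L(s,\xi)\sum_{d\ge1}\frac{\lambda(d)}{d^s}.
\]
The Euler factors of the last series are polynomials in $p^{-s}$ of degree at most $3$, with bounded coefficients and no linear term. Hence $\sum_d|\lambda(d)|d^{-2/3}\ll1$, and our sum is $\ll n\sum_{d\le Q}|\lambda(d)|(Q/d)^{1/2}\ll nQ^{2/3}$.
\end{proof}

\section{The smooth integers: Proof of Theorem \ref{Thm:Smooth}}\label{Sec:Smooth}

We may assume that $\ep\le1/400$ and that $f(p)=0$ for $p>y$. Throughout this section
\[
L=\log y,\qquad R=L^8,\qquad\sqrt L\le u\le L\log L,\qquad\ell=\min(u,L).
\]
In particular $R\le\ell^{16}$ and $\log\ell\asymp\log L$. Fix a real $\alpha$. Our aim is to prove that
\begin{equation}\label{Eq:Goal}
B(u):=\sum_{n\le e^u}\frac{f(n)\log n}{n}\sin(2\pi n\alpha)\ll u\,\ell^\beta(\log L)^{-1/4+\ep}.
\end{equation}
For a modulus $b$ and an integer $c$, put
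\[
A_c(x):=\sum_{n\le x}\frac{f(n)}{n}\sin\frac{2\pi cn}{b},\qquad G_c(s):=\sum_{n\ge1}\frac{f(n)}{n^s}\sin\frac{2\pi cn}{b}.
\]
We first pass from $\alpha$ to an average over fractions.

\begin{lem}\label{Lem:Average}
There is a positive integer $b\le R$ such that
\[
B(u)\ll u\sqrt\ell+\int_0^u\av_c|A_c(e^v)|\,dv.
\]
\end{lem}

\begin{proof}
Choose integers $a$ and $1\le b\le R$ minimizing $\delta=|b\alpha-a|$. We may take $(a,b)=1$. Put $N=\min(e^u,1/\delta)$, where $1/0=\infty$.

Suppose that $R/\delta<x\le e^u$. Dirichlet's theorem gives a reduced fraction $a'/r$ with $r\le x/R$ and $|r\alpha-a'|\le R/x<\delta$. The minimality of $\delta$ forces $r>R$. Therefore
\[
\sum_{n\le x}f(n)(\log n)e(\pm n\alpha)=\sum_{dm\le x}\Lambda(d)f(d)f(m)e(\pm dm\alpha)\ll x\log R+\frac{x(\log x)^3}{\sqrt R},
\]
on bounding the terms with $\min(d,m)\le R$ trivially and the others by \eqref{Eq:Bilinear}. The right side is $O(x\log L)$, so by partial summation the terms $n>R/\delta$ contribute $O(u\log L)$ to $B(u)$. The same is trivially true of the terms $1/\delta<n\le R/\delta$. In the terms $n\le N$ we replace $\alpha$ by $a/b$, at a cost of $O(uN\delta)=O(u)$. Using $\log=1*\Lambda$ once more, we get
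\[
B(u)=\sum_{d\le N}\frac{\Lambda(d)f(d)}{d}A_{ad}(N/d)+O(u\log L).
\]

Since $A_{ad}(N/d)\ll u$, the higher prime powers and the $d\le e^{\sqrt\ell}$ contribute $O(u\sqrt\ell)$. What remains are primes $p>e^{\sqrt\ell}>b$. Group them according to the integer $j=\lfloor\log(N/p)\rfloor\in[0,u-1]$ and the reduced class $c\equiv ap\pmod b$. As $b\le(\log p)^{32}$, the estimate \eqref{Eq:SW} shows that $\sum(\log p)/p\ll1/\varphi(b)$ in each group. Moreover, within a group,
\[
|A_c(N/p)|\le\int_j^{j+1}|A_c(e^v)|\,dv+O(1).
\]
The lemma follows on summing over $j$ and $c$.
\end{proof}

Next we bound the Dirichlet series $G_c$ in mean square. This is the only step that uses the hypothesis $f(p)^3\in\{0,1\}$, rather than just $|f|\le1$.

\begin{lem}\label{Lem:MeanSquare}
For $b\le R$ and all real $t$,
\[
\av_c|G_c(1+1/u+it)|^2\ll(1+|t|\ell)^{1/2}\,\ell^{2\beta}(\log\ell)^{-1/2+2\ep}.
\]
\end{lem}

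\begin{proof}
We may assume that $b\ge3$, since otherwise $G_c=0$. Let $s=1+1/u+it$. On the reduced residues $c$ modulo $b$, expand
\[
g(c):=\sum_{d\mid b^\infty}\frac{f(d)}{d^s}\sin\frac{2\pi cd}{b}=\sum_{\psi\bmod b}\widehat g(\psi)\psi(c).
\]
Only odd $\psi$ occur, because $g$ is odd. Put $F(\psi)=\sum_nf(n)\psi(n)n^{-s}$. Then
\[
G_c(s)=\sum_{(m,b)=1}\frac{f(m)}{m^s}g(cm)=\sum_\psi\widehat g(\psi)F(\psi)\psi(c),
\]
and hence
\begin{equation}\label{Eq:Parseval}
\av_c|G_c(s)|^2=\sum_{\psi\text{ odd}}|\widehat g(\psi)|^2|F(\psi)|^2.
\end{equation}

The weights satisfy
\begin{equation}\label{Eq:Weights}
\sum_\psi|\widehat g(\psi)|^2\le\Big(\frac b{\varphi(b)}\Big)^2\ll b^\ep,\qquad
|\widehat g(\psi)|\le\frac{\sqrt b}{\varphi(b)}\sum_{d\mid b^\infty}\frac1{\sqrt d}\ll b^{-1/2+\ep}.
\end{equation}
The first bound holds because $|g|\le b/\varphi(b)$. The second follows from the Gauss sum bound $|\sum_c\overline\psi(c)e(\pm cd/b)|^2\le b\,(b,d)$. To see the latter, note that the left side sums to $b\varphi(b)$ over $d$ modulo $b$, and is constant on the $\varphi(b/(b,d))\ge\varphi(b)/(b,d)$ classes sharing a value of $(b,d)$.

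As for the Euler products, the bounds $\sum_{p\le e^u}(1-p^{-1/u})/p\ll1$ and $\sum_{p>e^u}p^{-1-1/u}\ll1$ give
\begin{equation}\label{Eq:Euler}
|F(\psi)|\asymp\exp\bigg(\re\sum_{p\le e^\ell}\frac{f(p)\psi(p)}{p^{1+it}}\bigg).
\end{equation}
Let $\xi$ be an odd character modulo $b$ with $|F(\xi)|$ maximal. If $\psi\ne\xi$ is odd, then $\av_c|\psi(c)+\xi(c)|\le\sqrt2$ by Cauchy--Schwarz and orthogonality. So, by Lemma \ref{Lem:Mertens},
\[
|F(\psi)|^2\le|F(\psi)F(\xi)|\ll\exp\bigg(\sum_{p\le e^\ell}\frac{|\psi(p)+\xi(p)|}{p}\bigg)\ll b^\ep\ell^{\sqrt2}.
\]
By \eqref{Eq:Weights}, all these characters together contribute $\ll b^{2\ep}\ell^{\sqrt2}\le\ell^{3/2}$ to \eqref{Eq:Parseval}. This is acceptable, since $2\beta>3/2$.

It remains to treat $\xi$. Put $w=\ell/(1+|t|\ell)$, so that $|t|w\le1$. In \eqref{Eq:Euler} we bound $\re(f(p)\xi(p)p^{-it})$ by $h(\xi(p))+|t|\log p$ when $p\le e^w$, and by $1$ otherwise. If $w\ge1$, Lemma \ref{Lem:Mertens} gives
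\[
|F(\xi)|\ll b^\ep w^{\beta_\xi}\cdot\frac\ell w=b^\ep\ell^{\beta_\xi}(1+|t|\ell)^{1-\beta_\xi}.
\]
If $w<1$, the same bound follows from $F(\xi)\ll\ell$. By Lemma \ref{Lem:Beta} we have $3/4\le\beta_\xi\le\beta-1/(4b^2)$. Together with \eqref{Eq:Weights}, this yields
\[
|\widehat g(\xi)F(\xi)|^2\ll(1+|t|\ell)^{1/2}\,\ell^{2\beta}\,b^{-1+4\ep}\exp\Big(-\frac{\log\ell}{2b^2}\Big).
\]
Finally, $e^{-x}\le x^{-1/2+2\ep}$ for $x>0$, so the exponential is $\ll b^{1-4\ep}(\log\ell)^{-1/2+2\ep}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:Smooth}]
Take $b$ from Lemma \ref{Lem:Average} and put $\sigma=1/u$. We have
\[
\int_0^\infty A_c(e^v)e^{-(\sigma+it)v}\,dv=\frac{G_c(1+\sigma+it)}{\sigma+it}.
\]
By Cauchy--Schwarz and Plancherel's formula, it follows that
\begin{align*}
\bigg(\frac1u\int_0^u\av_c|A_c(e^v)|\,dv\bigg)^2
&\ll\sigma\int_0^\infty\av_c|A_c(e^v)|^2e^{-2\sigma v}\,dv\\
&=\frac1{2\pi}\int_{-\infty}^\infty\av_c|G_c(1+\sigma+it)|^2\frac{\sigma\,dt}{\sigma^2+t^2}.
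\end{align*}
Since $\ell\le1/\sigma$, we have $\int(1+|t|\ell)^{1/2}\sigma(\sigma^2+t^2)^{-1}dt\ll1$. Thus Lemmas \ref{Lem:Average} and \ref{Lem:MeanSquare} prove \eqref{Eq:Goal}.

We now remove the weight $\log n$. Bound the terms $n\le e^{\sqrt L}$ trivially, use \eqref{Eq:Rankin} for $n>e^{L\log L}$, and apply partial summation with \eqref{Eq:Goal} in between. This gives
\[
\sum_{n\ge1}\frac{f(n)\sin(2\pi n\alpha)}{n}\ll\sqrt L+(\log L)^{-1/4+\ep}\bigg(L^\beta+\int_{\sqrt L}^{L\log L}\min(u,L)^\beta\,\frac{du}{u}\bigg).
\]
The integral is $O(L^\beta\log_2L)$, so $M_y(f)\ll L^\beta(\log L)^{-1/4+2\ep}$. As $\ep$ is arbitrary, the theorem follows.
\end{proof}

\section{The non-smooth integers: Proof of Theorem \ref{Thm:Tail}}\label{Sec:Tail}

Let $y\le\log Q$ be large, put $Z=Q^{2/3}$, and define
\[
T_\chi(x,\alpha):=\sum_{\substack{1<n\le x\\ P^-(n)>y}}\chi(n)e(n\alpha).
\]
Call $\chi\in\F$ \emph{good} if
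\begin{equation}\label{Eq:Good}
|T_\chi(j^{100},a/j^{101})|\le j^{99}
\end{equation}
for all integers $2\le j\le Z^{1/100}$ and $1\le a\le j^{101}$.

\begin{lem}\label{Lem:Good}
The probability that $\chi$ is not good is $O(\exp(-y^{1/100}))$.
\end{lem}

\begin{proof}
Let $K=\lfloor y^{1/100}/24\rfloor$. Fix $j$ and $a$, and write $x=j^{100}$ and $T=T_\chi(x,a/j^{101})$. For $1\le k\le24K$ we have $T^k=\sum_{n\le x^k}c_n\chi(n)$, where the $c_n$ do not depend on $\chi$ and vanish unless $P^-(n)>y$. For such $n$,
\begin{equation}\label{Eq:Coeff}
|c_n|\le k^{\Omega(n)}\le y^{\Omega(n)/100}\le n^{1/100}\le j^k.
\end{equation}

Suppose first that $N:=x^K\le Q^{1/12}$, and take $k=K$. We have $\chi(m)\overline\chi(n)=\chi(mn^2)$, and $mn^2$ is a cube exactly when $m$ and $n$ have the same cubefree part $r$. There are at most $\sum_{r\le N}(N/r)^{2/3}\ll N$ such pairs with $m,n\le N$. By \eqref{Eq:Coeff} and Lemma \ref{Lem:Orth},
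\[
\ex|T|^{2K}\ll j^{2K}\big(N+N^5Q^{-1/3}\big)\ll j^{102K}.
\]
So \eqref{Eq:Good} fails with probability $O(j^{-96K})$. The total over all pairs $(j,a)$ of this kind is
\[
\ll\sum_{j\ge2}j^{101-96K}\ll2^{-96K}\ll\exp(-y^{1/100}).
\]

Suppose next that $x^K>Q^{1/12}$, and let $k$ be the least integer with $x^k\ge Q^2$. Then $k\le24K$ and $x^k\le Q^3$. By \eqref{Eq:Coeff} and the large sieve \eqref{Eq:LS},
\[
\sum_{\chi\in\F}|T|^{2k}\ll x^{2k}j^{2k}=j^{202k}.
\]
So \eqref{Eq:Good} fails for $\ll j^{4k}\le Q^{12/100}$ characters. There are at most $Z^{102/100}=Q^{68/100}$ pairs $(j,a)$. This case therefore excludes $O(Q^{4/5})$ characters, which is a proportion $\ll Q^{-1/5}\le e^{-y/5}$ of the family.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:Tail}]
Let $\chi$ be good. Given $1\le x\le Z$ and a real $\alpha$, put $j=\lfloor x^{1/100}\rfloor$. Replacing $x$ by $j^{100}$, and then $\alpha$ by the nearest multiple of $j^{-101}$, changes $T_\chi(x,\alpha)$ by $O(j^{99})$. Hence $T_\chi(x,\alpha)\ll x^{99/100}$. As $T_\chi(x,\alpha)=0$ for $x\le y$, partial summation gives
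\[
\sum_{\substack{1<m\le x\\ P^-(m)>y}}\frac{\chi(m)\sin(2\pi m\alpha)}{m}\ll y^{-1/100},
\]
uniformly for $x\le Z$ and real $\alpha$. Every $n$ with $P^+(n)>y$ is uniquely of the form $dm$ with $P^+(d)\le y$, $m>1$ and $P^-(m)>y$. Applying the last bound with $Z/d$ and $d\alpha$ in place of $x$ and $\alpha$, we obtain
\[
\sum_{\substack{n\le Z\\ P^+(n)>y}}\frac{\chi(n)\sin(2\pi n\alpha)}{n}\ll y^{-1/100}\sum_{P^+(d)\le y}\frac1d\ll1.
\]
By \eqref{Eq:Rankin}, the integers $n>Z$ with $P^+(n)\le y$ contribute $O(1)$ to the series defining $M_y(\chi)$. Cubic characters are even, so \eqref{Eq:Polya} now gives $M(\chi)=M_y(\chi)+O(1)$ with an absolute constant. Lemma \ref{Lem:Good} completes the proof.
\end{proof}

\section{Prescribing values at small primes: Proof of Theorem \ref{Thm:Lower}}\label{Sec:Lower}

Let $y\le\log Q$ be large and put $z=y^{1/200}$.

\begin{lem}\label{Lem:Prescribe}
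For any cube roots of unity $(\zeta_p)_{p\le z}$, we have
\[
\pr\big(\chi(p)=\zeta_p\text{ for all }p\le z\big)\ge e^{-z}.
\]
\end{lem}

\begin{proof}
Let $P=\prod_{p\le z}p\le4^z$. The indicator function of our event is
\[
\prod_{p\le z}\frac{\overline{\zeta_p}\,\chi(p)+\zeta_p\,\chi(p^2)+\chi(p^3)}{3}.
\]
On expanding, every term other than $3^{-\pi(z)}\chi(P^3)$ involves $\chi(n)$ for a non-cube $n\le P^3$. By Lemma \ref{Lem:Orth}, the probability is therefore
\[
3^{-\pi(z)}\,\pr(\chi(P)\ne0)+O(64^zQ^{-1/3}).
\]
If we delete from $\chi\in\F$ its components at the primes $p\le z$, we are left with the trivial character or with a member of $\F$ that does not vanish at $P$. This map is at most $3^{\pi(z)}$-to-one, so $\pr(\chi(P)\ne0)\ge3^{-\pi(z)}-1/\#\F$. Since $z$ is large and $z\le(\log Q)^{1/200}$, our probability is at least $9^{-\pi(z)}-O(Q^{-1/4})\ge e^{-z}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:Lower}]
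Let $b$ be a power of $3$ with $\sqrt{\log_2y}\le b\le3\sqrt{\log_2y}$, and let $\psi$ be a character modulo $b$ of order $\varphi(b)=2b/3$. It is injective on the reduced residues, and hence odd and primitive. Thus, for every $n$,
\[
\sum_{c\bmod b}\overline\psi(c)\sin\frac{2\pi cn}{b}=-i\tau(\overline\psi)\psi(n).
\]
Multiplying by $\chi(n)/n$ and summing over the $n$ with $P^+(n)\le y$, we find that
\[
\pi M_y(\chi)\ge\frac{\sqrt b}{\varphi(b)}\prod_{p\le y}\Big|1-\frac{\chi(p)\psi(p)}{p}\Big|^{-1}\gg\frac1{\sqrt b}\exp\bigg(\sum_{p\le z}\frac{\re(\chi(p)\psi(p))}{p}\bigg),
\]
because $\sum_{z<p\le y}1/p\ll1$. Choose cube roots of unity $\zeta_p$ with $\re(\zeta_p\psi(p))=h(\psi(p))$. By Lemma \ref{Lem:Prescribe}, with probability at least $e^{-z}$ we have $\chi(p)=\zeta_p$ for all $p\le z$. For these $\chi$, Lemmas \ref{Lem:Mertens} and \ref{Lem:Beta} give
\[
M_y(\chi)\gg b^{-1/2-\ep}(\log z)^{\beta-5/\varphi(b)^2}\gg(\log y)^\beta(\log_2y)^{-1/4-\ep/2}.
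\]
As $y$ is large, this proves the theorem.
\end{proof}

\begin{rem}
Powers of $3$ have no exceptional character, so for the modulus just used \eqref{Eq:SW} holds as soon as $\log x\ge(\log b)^3$; see \cite[\S11.3]{MV07}. We may then take $v=(\log b)^3$ in the proof of Lemma \ref{Lem:Mertens}, which replaces $(\log_2y)^{-\ep}$ by $(\log_3y)^{-O(1)}$ in Theorem \ref{Thm:Lower}. This recovers the sharper lower bound recorded in \cite[Remark 1.2]{LN}.
\end{rem}

\end{document}
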